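\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Every closed contact manifold has a hypertight branched cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that every closed contact manifold of dimension $2n-1$,
  overtwisted or not, has a contact branched cover with deck group
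  $(\Z/2)^n$ on which, for a suitable contact form, no closed Reeb
  orbit is null-homologous.  We also show that it receives a map of
  degree one from a hypertight contact manifold to which it is
  Liouville cobordant.  Consequently, hypertight manifolds realize all
  complex bordism classes of odd dimension at least three, and we
  determine exactly the degrees with which they dominate a given
  manifold.
\end{abstract}

\maketitle

A contact structure is \emph{hypertight} if it is defined by a contact
form without contractible closed Reeb orbits.  This is a strong form
of tightness: it passes to finite covers, and on a closed overtwisted
manifold every Reeb flow has a contractible orbit (\cite{Hofer},
\cite{AlbersHofer}, \cite{BEM}).  In dimension~$3$ hypertight
structures are common.  For instance, they exist on all closed oriented
irreducible toroidal manifolds \cite{ColinHonda}.  The standard
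examples in higher dimensions come from special geometry.  Among them
are unit cotangent bundles of non-positively curved manifolds,
prequantization bundles over symplectically aspherical manifolds, the
number theoretic examples of \cite{MNW}, and the Bourgeois manifolds
studied in \cite{Gironella}.

Two questions measure how large the class really is.  Does every
contact manifold have a hypertight branched cover?  Is every oriented
manifold of odd dimension \emph{dominated} by a hypertight one, that
is, the target of a map of positive degree, and which degrees occur?
The closest result we know of is due to Ajij, Chakraborty and Sen.
Building on the symplectic domination theorem of Fine and Panov
\cite{FinePanov}, they prove that every closed connected oriented
manifold of odd dimension is dominated by a Liouville fillable contact
manifold \cite[Theorem~A]{ACS}.  Their theorem specifies neither the
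degree nor the Reeb dynamics.

We answer both questions in all dimensions.  On any closed contact
$(2n-1)$--manifold we find a contact form and $n$ complex valued
functions that the Reeb flow rotates, just as it rotates the
coordinates on a toric sphere in $\C^n$.  We then pull back, by each of
these functions, a surface lying over~$\C$ in which large circles are
not contractible.  All contact structures in this article are
cooriented.

\begin{defi}
  Let $q\colon\widehat M\to M$ be a double cover branched along a
  codimension~$2$ contact submanifold of $(M,\alpha)$.  We call
  $(\widehat M,q^*\alpha+\nu)$ a \textbf{contact branched double cover}
  of $(M,\alpha)$ if $q^*\alpha+t\nu$ is a contact form for all
  $t\in(0,1]$, and if near the ramification locus $\nu$ is a positive
  multiple of $\abs{w}^2\,d\arg w$ for a normal coordinate~$w$.
\end{defi}

This is the usual construction of Gonzalo and Geiges (\cite{Gonzalo},
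\cite{GeigesConstructions}; see also \cite{Gironella}), in the case of
a trivial normal bundle.

\begin{theorem}\label{thm:cover}
  Let $(M,\xi)$ be a closed connected contact manifold of dimension
  $2n-1\ge3$.  There is a tower of connected contact branched double
  covers
  \begin{equation*}
    (N,\alpha_N)=(M_n,\alpha_n)\to(M_{n-1},\alpha_{n-1})\to\dotsb\to
    (M_0,\alpha_0)\;,
  \end{equation*}
  with $(M_0,\ker\alpha_0)=(M,\xi)$, that has the following properties.
  \begin{itemize}
  \item[(1)] The map $N\to M$ is the quotient by an action of
    $(\Z/2)^n$ preserving $\alpha_N$.
  \item[(2)] There are a map $\Theta\colon N\to\T^n$ and a constant
    $v>0$ such that, for every Reeb trajectory $\gamma$ of $\alpha_N$,
    the lifts $\Gamma\colon\R\to\R^n$ of $\Theta\circ\gamma$ satisfy
    $\abs{\Gamma(t)-\Gamma(0)}\ge v\abs{t}$.  In particular every
    closed Reeb orbit is non-zero in $H_1(N;\R)$, and $N$ is
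    hypertight.
  \item[(3)] There is a Liouville cobordism from $2^n$ disjoint copies
    of $(M,\xi)$ to $(N,\ker\alpha_N)$.
  \end{itemize}
\end{theorem}

If the map is not required to be a branched cover, its degree can be
lowered to one.

\begin{theorem}\label{thm:degree one}
  Let $(M,\xi)$ be a closed connected contact manifold of dimension
  $2n-1\ge3$.  There is a Liouville cobordism from $(M,\xi)$ to a
  closed connected hypertight contact manifold $(N,\eta)$, and a
  retraction of this cobordism onto $M$.  The restriction
  $f\colon N\to M$ of the retraction has degree one, and
  $\eta\oplus\C\cong f^*\xi\oplus\C$ as complex vector bundles.
\end{theorem}

\begin{coro}\label{coro:bordism}
  Let $X$ be a connected CW complex and $n\ge2$.  Every class in the
  complex bordism group $MU_{2n-1}(X)$ is represented by a connected
  hypertight contact manifold.  If $X$ is a closed oriented
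  $(2n-1)$--manifold, then it receives a map of degree~$d$ from a
  closed connected hypertight contact manifold if and only if $d\,[X]$
  lies in the image of $MU_{2n-1}(X)\to H_{2n-1}(X;\Z)$.  This holds
  for some $d>0$, and it holds for $d=1$ if $X$ is stably complex.
\end{coro}
\begin{proof}
  Represent the class by a connected stably complex manifold $M\to X$.
  The inclusion of $\mathrm{SO}(2n-1)/\mathrm{U}(n-1)$ into
  $\mathrm{SO}/\mathrm{U}$ is $(2n-1)$--connected, so the stable
  complex structure comes from an almost contact structure.  By
  \cite{BEM}, every almost contact structure on a closed manifold is
  homotopic to a contact structure.  Theorem~\ref{thm:degree one} now
  gives a complex bordism over $X$ from $M$ to a hypertight manifold.
  The condition on $d$ is necessary because contact manifolds are
  stably complex.  It holds for some $d>0$ because $MU_*(X)\to H_*(X)$
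  is rationally surjective.
\end{proof}

\begin{coro}
  Every closed connected oriented manifold of odd dimension at
  least~$3$ is dominated by a contact manifold that is both hypertight
  and Liouville fillable.
\end{coro}
\begin{proof}
  Apply Theorem~\ref{thm:degree one} to the Liouville fillable manifold
  given by \cite[Theorem~A]{ACS}, and stack the cobordism on its
  filling.
\end{proof}

\begin{remark}
  Several ingredients of the proof have appeared before.  Fiber
  products with a model space are the basic device of hyperbolization
  \cite{DavisJanuszkiewicz}.  Replacing the normal disk of a binding by
  another surface gives a spinal open book \cite{LVW}; in dimension~$3$
  this one step essentially suffices for hypertightness, and the
  difficulty in higher dimensions is the Reeb flow of the binding.
  Etnyre and Ghrist \cite{EtnyreGhrist} used Reeb dynamics to prove
  tightness of certain branched covers of $3$--manifolds.  The
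  cobordism in our induction step is a variant of those of Avdek
  \cite{Avdek}, who also applies them to cyclic branched covers, and of
  Acu, Etnyre and Ozbagci \cite{AEO}, who work with iterated open
  books.  As a smooth manifold, the space $N$ in
  Theorem~\ref{thm:degree one} arises from $M$ by successive fiber sums
  with products $K\times\T^2$.  With a different contact structure,
  such sums were used to produce non-fillable manifolds by Presas
  \cite{Presas}, and compatibly with a transverse family of
  submanifolds by Niederkr\"uger and van Koert \cite{NvK}.
\end{remark}

\begin{remark}
  The branch locus of $N\to M$ in Theorem~\ref{thm:cover} is a union of
  $n$ submanifolds that meet transversely.  We do not know whether one
  double cover, branched along a smooth contact submanifold, is always
  enough.
\end{remark}

\section{Surfaces over $\C$ and the standard sphere}\label{sec:sphere}

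We begin with conventions.  If $d\Lambda$ is symplectic, the Liouville
field $Z$ and the Hamiltonian field $X_G$ of a function $G$ are defined
by $\iota_Zd\Lambda=\Lambda$ and $\iota_{X_G}d\Lambda=-dG$.  On a level
set of $G$ along which $dG(Z)>0$, the form $\Lambda$ is contact, with
Reeb field
\begin{equation}\label{eq:reeb}
  R=X_G/dG(Z)\;.
\end{equation}
A \emph{Liouville cobordism} from $\partial_-C$ to $\partial_+C$ is a
compact manifold $(C,\Lambda)$ of this kind on which $Z$ points inward
along $\partial_-C$ and outward along $\partial_+C$.  It is
\emph{trivial} if every flow line of $Z$ runs from $\partial_-C$ to
$\partial_+C$.  In that case $C\cong[0,1]\times\partial_-C$, and the
flow identifies the two contact boundaries.

On $\C$ we use polar coordinates $z=re^{i\theta}$ and set
\begin{equation*}
  \beta=r^2\,d\theta\;,\qquad \Delta=\{\abs{z-3}<1/2\}\;.
\end{equation*}
Fix a smooth function $\kappa\colon[0,\infty)\to[0,\infty)$ with
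$\kappa=0$ on $[0,16]$, $\kappa'>0$ on $(16,\infty)$ and
$\kappa(25)=1$, and put
\begin{equation*}
  H(z_1,\dotsc,z_n)=\kappa(\abs{z_1}^2)+\dotsb+\kappa(\abs{z_n}^2)\;.
\end{equation*}
We use the same letter $H$ for every $n$.

\begin{defi}
  A \textbf{surface over $\C$} is a connected oriented surface $\Sigma$
  without boundary, with a proper smooth map $\rho\colon\Sigma\to\C$ of
  positive degree and a $1$--form $\mu$, such that:
  \begin{itemize}
  \item The map $\rho$ is an orientation preserving local
    diffeomorphism at every point of $\rho^{-1}(\C\setminus\Delta)$.
  \item The form $\mu$ has compact support in $\rho^{-1}(\Delta)$, and
    $d(\rho^*\beta+\mu)$ is a positive area form.
  \end{itemize}
\end{defi}

In particular $\rho$ is a finite covering over $\{\abs z\le2\}$ and
over $\{\abs z\ge4\}$.  Besides the \emph{trivial} surface
$(\C,\mathrm{id},0)$, we need two examples.

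\emph{The annulus.}  Choose $a\ne b$ in $\Delta$, and let
\begin{equation*}
  A=\{(z,w)\in\C^2\mid w^2=(z-a)(z-b)\}\;,\qquad\rho(z,w)=z\;.
\end{equation*}
Near the two ramification points $w$ is a coordinate.  Let
$\mu=\epsilon\,\psi(\abs w)\,\abs w^2\,d\arg w$, where $\psi$ is a
cut-off function with small support that equals $1$ near $0$.  The form
$\rho^*d\beta$ is non-negative and vanishes only at the ramification
points.  Hence, for small $\epsilon>0$, the triple $(A,\rho,t\mu)$ is a
surface over $\C$ for every $t\in(0,1]$.  The involution $w\mapsto-w$
preserves $\rho$ and $\mu$.  The set $\rho^{-1}\{\abs z\ge4\}$ consists
of the two ends of $A$, each projecting diffeomorphically.  We fix a
smooth map $\vartheta\colon A\to\R/2\pi\Z$ that equals $\arg\rho$ on
one end and $-\arg\rho$ on the other.

\emph{The punctured torus.}  Let $T=\C\#\T^2$, with the connected sum
taken inside $\Delta$.  Let $\rho\colon T\to\C$ be a smooth map that
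sends $\Delta\#\T^2$ into $\Delta$ and is the identity outside a
compact subset of $\Delta\#\T^2$.  The integral of $\rho^*d\beta$ over
$\Delta\#\T^2$ is positive.  So there is an area form on $T$ that has
the same integral over $\Delta\#\T^2$ and agrees with $\rho^*d\beta$
outside a compact subset of $\Delta\#\T^2$.  The difference is $d\mu$
for a form $\mu$ with compact support in $\Delta\#\T^2$.  For $r\ge4$
the circle $\{\abs\rho=r\}$ represents the commutator of two free
generators of $\pi_1(T)$, which has infinite order.

The standard sphere shows how these surfaces will be used.  Realize it
as $\{H=1\}\subset\C^n$.  The Reeb flow preserves every $\abs{z_j}$ and
rotates those coordinates with $\abs{z_j}>4$, of which there is always
at least one.  The preimage of the sphere in $A^n$ or $T^n$ is a
contact hypersurface for the product of the forms $\rho^*\beta+\mu$,
and its Reeb flow has the same description.  Thus each orbit winds
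around an end of one of the factors.  We will now imitate this on an
arbitrary contact manifold.

\section{Adapted maps and fiber products}\label{sec:fiber products}

Let $C$ be a compact manifold with boundary
$\partial_-C\sqcup\partial_+C$, where $\partial_-C$ may be empty.

\begin{defi}
  A smooth map $F=(f_1,\dotsc,f_n)\colon C\to\C^n$ is \textbf{adapted}
  if:
  \begin{itemize}
  \item At every $x\in C$, the components $f_j$ with
    $\abs{f_j(x)}\ge2$ together form a submersion.
  \item On $\partial_-C$ we have $\abs{f_j}<2$ for all $j$.
  \item We have $H\circ F\le1$, with equality exactly on $\partial_+C$.
  \end{itemize}
\end{defi}

Given surfaces $(\Sigma_j,\rho_j,\mu_j)$ over $\C$ for $j=1,\dotsc,n$,
we form the fiber product
\begin{equation*}
  C'=\{(x,s_1,\dotsc,s_n)\in C\times\Sigma_1\times\dotsb\times\Sigma_n
  \mid f_j(x)=\rho_j(s_j)\text{ for all }j\}\;,
\end{equation*}
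with projections $\pi\colon C'\to C$ and $p_j\colon C'\to\Sigma_j$.  We
write $f_j'=f_j\circ\pi=\rho_j\circ p_j$ and $H'=H\circ F\circ\pi$.

\begin{propo}\label{propo:fiber product}
  If $F$ is adapted, then $C'$ is a compact manifold whose boundary
  consists of $\partial_\pm C'=\pi^{-1}(\partial_\pm C)$.  Over the set
  where all $\abs{f_j}<2$, the map $\pi$ is a trivial covering of
  degree $\prod_j\deg\rho_j$.  At each $x\in\partial_+C$, the
  components with $f_j(x)\in\Delta$ restrict to a submersion on
  $\partial_+C$.
\end{propo}
\begin{proof}
  Extend $F$ slightly beyond the boundary, and let $x\in C$.  The
  components with $\abs{f_j(x)}\ge2$ are part of a coordinate system
  near $x$.  There, $H\circ F$ depends only on the components with
  $\abs{f_j(x)}\ge4$, and its differential is non-zero wherever it is
  positive.  Put $J=\{j\mid f_j(x)\in\Delta\}$.  It follows that a
  neighborhood of $x$ in $C$ is the product of an open subset of $\C^J$
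  and a manifold with boundary, with $(f_j)_{j\in J}$ as the first
  projection.  This proves the last claim.  For $j\notin J$ the map
  $\rho_j$ is a local diffeomorphism over $f_j(x)$.  So $C'$ is locally
  the product of $\prod_{j\in J}\Sigma_j$ with the same manifold with
  boundary.  Finally, $C'$ is compact because each $\rho_j$ is proper,
  and each $\rho_j$ is a trivial covering over $\{\abs z<2\}$.
\end{proof}

\section{Open books and twisted products}\label{sec:open books}

The only deep result needed for Theorems~\ref{thm:cover}
and~\ref{thm:degree one} is the existence of supporting open books
(\cite{Giroux}; see also \cite{BHH} and
\cite[Section~7.3]{GeigesBook}).

\begin{theorem}[Giroux, Giroux--Mohsen]\label{thm:giroux}
  Let $(M,\xi)$ be a closed connected contact manifold of dimension at
  least~$3$.  There are a connected Liouville domain $(P_0,\lambda)$
  with connected boundary $B$, a compact set $Q\subset\Int P_0$, and a
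  diffeomorphism $\phi$ and a function $h$, both supported in $Q$, with
  $\phi^*\lambda=\lambda+dh$, such that $(M,\xi)$ is contactomorphic to
  the contact open book with page $P_0$ and monodromy~$\phi$.
\end{theorem}

The binding $B$ is connected in dimension at least~$5$ because the page
can be chosen to be Weinstein.  In dimension~$3$ this is arranged by
positive stabilization.  Connectedness of $B$ is what allows $h$ to
vanish near the boundary.

We realize the open book as a hypersurface.  Let $(P,\lambda)$ be a
Liouville domain that contains $(P_0,\lambda)$.  Extend $\phi$ by the
identity and $h$ by zero, and let $P_\phi$ be $P\times[0,2\pi]$ with
$(x,2\pi)$ identified with $(\phi(x),0)$.  The \emph{twisted product}
is
\begin{equation*}
  E=\bigl(P_\phi\times(0,\infty)\bigr)\cup
  \bigl((P\setminus Q)\times\C\bigr)\;,
\end{equation*}
where $(x,\theta,r)$ is identified with $(x,re^{i\theta})$ for
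$x\notin Q$.  The function $z=re^{i\theta}$ is defined on all of $E$,
and so is every function on $P$ that is constant near $Q$.  Choose a
function $\chi(\theta)$ that is $0$ near $0$ and $1$ near $2\pi$, and a
constant $c>\max\abs{\chi'h}$.  Then
\begin{equation*}
  \Lambda=\lambda+d(\chi h)+c\,\beta
\end{equation*}
is a well defined $1$--form on $E$.  The space $E$ is covered by three
\emph{product charts}: $(P\setminus Q)\times\C$, the product of $P$
with the sector $\{0<\theta<2\pi\}$, and the product of $P$ with a thin
open sector around $\theta=0$.  In each of them
\begin{equation}\label{eq:chart}
  \Lambda=\lambda+dg+c\,\beta\;,\qquad\text{where }g=0\text{ or }
  g=\chi h\;.
\end{equation}
Thus $d\Lambda=d\lambda+c\,d\beta$ is symplectic.  Over $P\setminus Q$
the Liouville field is $Z=Z_\lambda+\frac r2\partial_r$, and everywhere
\begin{equation}\label{eq:radial}
  Z(r^2)=r^2+\chi'h/c\;.
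\end{equation}

Take a collar $(-\epsilon,0]\times B$ of $P_0$ that is disjoint from a
neighborhood of $Q$, and on which $\lambda=e^s\lambda_B$.  Let
$H_0\colon P_0\to[0,1]$ be supported in this collar and depend only on
$s$, with $H_0=1$ on $B$ and $\partial_sH_0>0$ wherever $H_0>0$.  Put
\begin{equation*}
  U=\{x\in P_0,\ H_0(x)+r^2<1\}\subset E\;.
\end{equation*}
The frontier $\partial U=\{x\in P_0,\ H_0+r^2=1\}$ is a closed
hypersurface.  By \eqref{eq:radial} and the choice of $c$, the field
$Z$ points out of $U$ along it.  The part of $\partial U$ with $r=1$ is
the mapping torus of $\phi$ on $\{H_0=0\}$, with the form
$\lambda+d(\chi h)+c\,d\theta$.  The rest is $B\times\{r<1\}$, with the
form $e^{s(r)}\lambda_B+c\,r^2d\theta$ for a decreasing function
$s(r)$.  These are the two pieces of the usual contact form on an open
book, and by Gray stability the auxiliary choices do not matter.
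Therefore
\begin{equation}\label{eq:open book}
  (\partial U,\ker\Lambda)\cong(M,\xi)\;.
\end{equation}

\section{The proof of Theorems~\ref{thm:cover}
  and~\ref{thm:degree one}}\label{sec:proof}

Both theorems follow from the next proposition, which we prove by
induction on the dimension.  It is stated for a cobordism so that the
functions found for a binding can be extended over the page without
meeting the support of the monodromy.

\begin{propo}\label{propo:main}
  Let $(M,\xi)$ be a closed connected contact manifold of dimension
  $2n-1\ge1$.  There are a trivial Liouville cobordism $(C,\Lambda)$
  with $\partial_-C=(M,\xi)$, an adapted map $F\colon C\to\C^n$, and
  constants $c_1,\dotsc,c_n>0$ such that, for every choice of surfaces
  $\Sigma_1,\dotsc,\Sigma_n$ over $\C$, the form
  \begin{equation*}
    \Lambda'=\pi^*\Lambda+\sum_{j=1}^nc_j\,p_j^*\mu_j
  \end{equation*}
  on the fiber product $C'$ has the following properties.
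  \begin{itemize}
  \item[(1)] The form $d\Lambda'$ is symplectic, and the Liouville
    field satisfies $dH'(Z')>0$ wherever $H'>0$.
  \item[(2)] For every $j$ we have
    $df_j'(X_{H'})=i\,c_j^{-1}\,\kappa'(\abs{f_j'}^2)\,f_j'$.
  \item[(3)] The manifold $C'$ is connected, and so is $\partial_+C'$
    if $n\ge2$.
  \end{itemize}
\end{propo}

Near $\partial_-C'$ the map $\pi$ is a trivial covering and
$\Lambda'=\pi^*\Lambda$.  So (1) implies that $(C',\Lambda')$ is a
Liouville cobordism from $\prod_j\deg\rho_j$ copies of $(M,\xi)$ to
$\partial_+C'$.  Note also that the conclusions persist if $\Lambda$
and all $c_j$ are multiplied by the same positive constant.

\subsection{The case of the circle}

For $n=1$ take $C=\{1\le\abs z\le5\}$, $\Lambda=\beta$, $F(z)=z$ and
$c_1=1$.  Then $C'=\rho_1^{-1}(C)$ and
$\Lambda'=\rho_1^*\beta+\mu_1$.  Over $\{r>4\}$ the fields $Z'$ and
$X_{H'}$ are the lifts of $\frac r2\partial_r$ and
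$\kappa'(r^2)\,\partial_\theta$, and elsewhere $H'$ and $X_{H'}$
vanish.  This gives (1) and (2).  The surface $C'$ is connected, as it
is obtained from $\Sigma_1$ by removing disks and cylindrical ends.

\subsection{Construction of $C$ and $F$}\label{sec:construction}

Let $n\ge2$, and choose an open book as in Theorem~\ref{thm:giroux}.
The induction hypothesis, applied to the binding $B$, provides
$(C_B,\Lambda_B)$, a map $F_B\colon C_B\to\C^{n-1}$, and constants
$c_1,\dotsc,c_{n-1}$.  After rescaling we may assume that $\Lambda_B$
restricts on $\partial_-C_B=B$ to $e^u\lambda_B$, for a function
$u>0$.  Inserting a piece of the symplectization of $B$, we obtain a
Liouville domain
\begin{equation*}
  (P,\lambda)=P_0\cup\{(s,y)\in\R\times B\mid0\le s\le u(y)\}\cup C_B\;,
\end{equation*}
in which $P\setminus\Int P_0$ is a trivial cobordism.  Extend $F_B$ a
little into the middle piece, keeping all components of modulus less
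than $2$, and multiply the extension by a cut-off function.  This
yields an adapted map $F_P\colon P\to\C^{n-1}$ that vanishes on $P_0$
and whose components have modulus less than $2$ outside $C_B$.

Let $(E,\Lambda)$ be the twisted product of
Section~\ref{sec:open books} for this $P$.  Define
\begin{equation*}
  F=(F_P,z)\colon E\to\C^n\;,\qquad
  C=\{H\circ F\le1\}\setminus U\;,\qquad c_n=c\;.
\end{equation*}
None of these choices involves the surfaces $\Sigma_j$.

The set $C$ is compact, because $r\le5$ on $C$, and $r\ge1$ at the
points of $C$ that lie over a neighborhood of $Q$.  In each product
chart $F$ is the product of $F_P$ with the identity, so it satisfies
the submersion condition.  In particular $1$ is a regular value of
$H\circ F$.  By extending $F_P$ slightly beyond $\partial P$, where
then $H\circ F_P>1$, we see that $C$ is a smooth manifold with boundary
components $\partial_+C=\{H\circ F=1\}$ and $\partial_-C=\partial U$.
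On $\partial U$ we have $F_P=0$ and $r\le1$.  Hence $F$ is adapted, and
$\partial_-C\cong(M,\xi)$ by \eqref{eq:open book}.

\subsection{The form $\Lambda'$ has properties (1) and (2)}

Fix surfaces $\Sigma_1,\dotsc,\Sigma_n$ over $\C$.  Let $P'$ be the
fiber product of $P$ with the first $n-1$ of them, and put
\begin{equation*}
  \lambda'=\pi^*\lambda+\sum_{j<n}c_j\,p_j^*\mu_j\;,\qquad
  H_P'=H\circ F_P\circ\pi\;.
\end{equation*}
On $C_B'\subset P'$ these satisfy (1) and (2) by induction.  On the
rest of $P'$ the map $\pi$ is a trivial covering,
$\lambda'=\pi^*\lambda$, and all $\abs{f_j'}<2$.  So (1) and (2) hold
on all of $P'$.

Write $\beta_n=\rho_n^*\beta+\mu_n$ and
$k=\kappa(\abs{\rho_n}^2)$.  The fiber product over each product chart
of $E$ is an open subset of $P'\times\Sigma_n$.  By \eqref{eq:chart} we
have there
\begin{equation*}
  \Lambda'=\lambda'+d(g\circ\pi)+c\,\beta_n\;,\qquad
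  d\Lambda'=d\lambda'+c\,d\beta_n\;,\qquad H'=H_P'+k\;.
\end{equation*}
Thus $d\Lambda'$ is a product symplectic form, and
$X_{H'}=X_{H_P'}+X_k$, with summands tangent to the two factors.  The
first summand preserves $f_n'$ and acts on $f_1',\dotsc,f_{n-1}'$ as
required in~(2).  The second preserves $f_1',\dotsc,f_{n-1}'$.  It is
the lift of $c^{-1}\kappa'(r^2)\,\partial_\theta$ over $\{r>4\}$ and is
zero elsewhere.  This proves (2).

The Liouville field is $Z'=Z_{\lambda'}+Z_{\beta_n}+W$, where
$\iota_Wd\Lambda'=d(g\circ\pi)$.  The field $W$ is supported over $Q$,
and $H_P'$ vanishes over a neighborhood of $Q$.  Therefore
\begin{equation*}
  dH_P'(Z')=dH_P'(Z_{\lambda'})\;,
\end{equation*}
which is positive where $H_P'>0$.  It is zero where $H_P'=0$, since
these points are interior minima.  Over $\{r>4\}$ we have
$\beta_n=\rho_n^*\beta$, and as in \eqref{eq:radial} we get
\begin{equation*}
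  dk(Z')=\kappa'(r^2)\,\bigl(r^2+\chi'h/c\bigr)>0\;.
\end{equation*}
Elsewhere $k$ and $dk$ vanish.  Adding the two terms proves (1).

\subsection{The cobordism $C$ is trivial}

Property (1) for trivial surfaces shows that $Z$ points out of $C$
along $\partial_+C$, and we saw that it points inward along
$\partial U$.  It remains to check that no flow line stays in $C$ for
all positive or for all negative times.

Points of $C$ over $Q$ have $r\ge1$.  By \eqref{eq:radial} it follows
that $Z(r^2)\ge\delta r^2$ on $C$, where
$\delta=1-\max\abs{\chi'h}/c>0$.  So a flow line with $r>0$ leaves $C$
in forward time.  A flow line with $r=0$ is a flow line of $Z_\lambda$
in the trivial cobordism $P\setminus\Int P_0$, and leaves as well.

If a flow line stayed in $C$ for all negative times, it would
eventually satisfy $r<1$.  From then on its $P$--component would lie in
$(P\setminus P_0)\cup\{H_0>0\}$ and follow $Z_\lambda$.  But every
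backward flow line of $Z_\lambda$ leaves this set.

\subsection{The manifolds $\partial_+C'$ and $C'$ are connected}

The manifold $P'$ is connected, since it arises from the connected
manifold $C_B'$ by attaching copies of the closure of
$P\setminus C_B$.  The function $H_P'\colon\{H_P'>0\}\to(0,1]$ is a
proper submersion, hence a trivial fibration with fiber $\partial P'$.
The compact sets $\{H_P'\le\epsilon\}$ for $\epsilon>0$ are therefore
connected, and so is their intersection $\{H_P'=0\}$.

Consider the projection $p_n$ from $\partial_+C'=\{H_P'+k=1\}$ to the
connected compact surface $S=\{\abs{\rho_n}\le5\}$.  Its fiber over any
point of $\partial S$ is the connected set $\{H_P'=0\}$.  Over $\Int S$
we have $H_P'>0$, so that the twisting plays no role, and $p_n$ is the
trivial bundle $\partial P'\times\Int S$.  By compactness, the closure
of each component of $\partial P'\times\Int S$ meets every fiber over
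$\partial S$.  Hence $\partial_+C'$ is connected.  By Stokes' theorem
every component of the Liouville cobordism $C'$ meets $\partial_+C'$,
so $C'$ is connected too.  This completes the proof of
Proposition~\ref{propo:main}.\qed

\subsection{Every Reeb trajectory winds around an end}
\label{sec:winding}

Now let $n\ge2$, and identify $(M,\xi)$ with $\partial_+C$ by the
Liouville flow.  For any choice of surfaces, give $N=\partial_+C'$ the
contact form induced by $\Lambda'$.  By \eqref{eq:reeb} and
property~(2), each $\abs{f_j'}$ is constant along Reeb trajectories.
Since $H'=1$ on $N$, every trajectory has an index $j$ with
$1/n\le\kappa(\abs{f_j'}^2)\le1$.  For this index $\abs{f_j'}>4$, and
along the whole trajectory
\begin{equation}\label{eq:speed}
  \frac{d}{dt}\arg f_j'=\frac{\kappa'(\abs{f_j'}^2)}{c_j\,dH'(Z')}
  \ge v\;.
\end{equation}
Here $v>0$ can be chosen independently of the trajectory, because $N$
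is compact and $\kappa'$ has a positive minimum on
$\kappa^{-1}([1/n,1])$.

\subsection{Annuli give Theorem~\ref{thm:cover}}

Let $(M_j,\alpha_j)$ be the contact manifold $\partial_+C'$ obtained
when the first $j$ surfaces are the annulus $A$ and the others are
trivial.  It is connected by property~(3), and $M_0=M$.  We have
\begin{equation*}
  M_j=\{(y,w)\in M_{j-1}\times\C\mid w^2=(f_j'(y)-a)(f_j'(y)-b)\}\;.
\end{equation*}
By the local product description in the proof of
Proposition~\ref{propo:fiber product}, both $a$ and $b$ are regular
values of $f_j'$ on $M_{j-1}$.  So $q\colon M_j\to M_{j-1}$ is a double
cover branched along a smooth submanifold of codimension~$2$, and $w$
is a normal coordinate upstairs.  Moreover
$\alpha_j=q^*\alpha_{j-1}+\nu$ with $\nu=c_j\,p_j^*\mu$.  Applying
Proposition~\ref{propo:main} with $(A,\rho,t\mu)$ as the $j$--th
surface shows that $q^*\alpha_{j-1}+t\nu$ is contact for every
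$t\in(0,1]$.

The ramification locus is the fixed set of the involution
$w\mapsto-w$, which preserves $\alpha_j$.  The Reeb field is tangent to
this set, and the fixed subspace of a linear symplectic involution is
symplectic.  So the ramification locus is a contact submanifold.  On it
$\alpha_j$ equals $q^*\alpha_{j-1}$, and thus the branch locus is a
contact submanifold of $M_{j-1}$.  We conclude that $q$ is a contact
branched double cover.

The $n$ involutions generate the action on $N=M_n$ required in part~(1)
of the theorem, and $C'$ is the cobordism in part~(3).  For part~(2)
take
\begin{equation*}
  \Theta=(\vartheta\circ p_1,\dotsc,\vartheta\circ p_n)\;.
\end{equation*}
Given a trajectory, choose $j$ as in Section~\ref{sec:winding}.  Its
image under $p_j$ stays in one end of $A$, where
$\vartheta\circ p_j=\pm\arg f_j'$.  The estimate now follows from
\eqref{eq:speed}.  In particular $\Theta$ sends every closed orbit to a
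non-zero class in $H_1(\T^n;\R)$.\qed

\subsection{Punctured tori give Theorem~\ref{thm:degree one}}

Take $\Sigma_j=T$ for all $j$.  Since $\rho$ has degree one, $C'$ is a
Liouville cobordism from $(M,\xi)$ to the connected contact manifold
$(N,\eta)=\partial_+C'$.  By \eqref{eq:speed}, every closed Reeb orbit
is mapped by some $p_j$ to a positive multiple of a circle
$\{\abs\rho=r\}$ with $r>4$.  Such a loop is not contractible in $T$,
so $N$ is hypertight.

Composing $\pi$ with the projection $C\to\partial_-C$ along the
Liouville flow gives a retraction of $C'$ onto $M$.  Its restriction
$f$ to $N$ has degree one, because $N$ and $M$ are homologous in $C'$.

Finally we show, by the same induction, that there is an isomorphism of
symplectic vector bundles $TC'\to\pi^*TC$ that equals $d\pi$ near
$\partial_-C'$.  The punctured torus has no second cohomology relative
to the disk $\{\abs\rho\le2\}$.  So the symplectic trivialization
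$d\rho$ of its tangent bundle over this disk extends to the whole
surface, which settles the case $n=1$.  In the induction step, extend
the isomorphism for $C_B'$ by $d\pi$ to all of $P'$.  In each product
chart, take its direct sum with the trivialization just chosen.  The
transition maps are non-trivial only over $Q$, where $P'$ is identified
with $P$ and the isomorphism is the identity.  Hence the local
isomorphisms fit together.  They equal $d\pi$ near $\partial_-C'$,
since $x\in P_0$ and $r\le1$ on $\partial U$.  Restricting to $N$ gives
$\eta\oplus\C\cong f^*\xi\oplus\C$.\qed

\end{document}
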